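\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array,longtable}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}\newcommand{\fl}{\mathfrak l}\newcommand{\fc}{\mathfrak c}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Ho}{\mathrm H}\newcommand{\kb}{\bar k}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}
\title[Trivectors in dimension nine over a field]{Classification of trivectors in dimension nine\\ over fields of characteristic different from $2$, $3$, $5$}
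\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\SL(9,k)$-orbits of trivectors of $k^9$ for every field $k$ of characteristic different from $2,3,5$. The case $k=\C$ is due to Vinberg and Elashvili, and the case $k=\R$ to Borovoi, de Graaf and L\^e. The geometric orbits correspond to quintic polynomials with labelled roots. We prove that an orbit has a $k$-point whenever its labelled quintic is defined over $k$, and we describe the group whose Galois cohomology parametrizes its $k$-orbits. Over a finite field this gives a closed formula for the number of orbits. The existence of rational points fails from dimension ten on.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field. It is a classical problem to list the trivectors of $k^n$, that is, the elements of $\bigwedge^3k^n$, up to change of basis. Over $\C$ there are finitely many classes for $n\le 8$, found by Reichel, Schouten and Gurevich; see \cite{Gu}. Moduli first appear for $n=9$, where the $\SL(9,\C)$-orbits were listed by Vinberg and Elashvili \cite{VE}.

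Less is known over other fields. Revoy \cite{Rev} treated $n=6$ over any field. For $n=7$ see \cite{CH,NR}, and for $n=8$ see \cite{Dj} (real numbers) and \cite{MN} (finite fields). For $n=9$ we know of complete lists over only two fields that are not algebraically closed: $\F_2$, by Hora and Pudl\'ak \cite{HP}, and $\R$, by Borovoi, de Graaf and L\^e \cite{BGL}. Over $\F_2$ the case $n=10$ has now been done as well \cite{KGP}. Over a general field, Rains and Sam \cite{RS} described the \emph{stable} trivectors of $k^9$ through $3$-descent on Jacobians of genus $2$ curves; see also Romano and Thorne \cite{RT}. Here we treat all trivectors of $k^9$.

The basic invariants of $\SL_9$ on $\bigwedge^3k^9$ have degrees $12,18,24,30$. Suitably normalized (Section \ref{s:quintic}), they attach to every trivector a quintic
\[f=z^5+c_{12}z^3+c_{18}z^2+c_{24}z+c_{30}.\]
A \emph{labelling} of $f$ assigns to each root $a$ an integer $d(a)$ between $1$ and $N$, where $N=1,3,6,25,102$ when $a$ has multiplicity $1,2,3,4,5$, respectively. We say that $(f,d)$ is \emph{defined over $k$} if $f\in k[z]$ and conjugate roots have equal labels.

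\begin{theorem}\label{t:main}
Let $k$ be a field of characteristic different from $2,3,5$.
\begin{enumerate}
\item[(i)] The $\SL(9,\kb)$-orbits in $\bigwedge^3\kb^9$ are in Galois-equivariant bijection with the labelled quintics $(f,d)$ over $\kb$.
\item[(ii)] An orbit has a $k$-point if and only if $(f,d)$ is defined over $k$.
\item[(iii)] In that case the $\SL(9,k)$-orbits of its $k$-points are in bijection with the cohomology set given in Section \ref{s:tables}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:finite}
Let $q$ be a prime power coprime to $30$. The number of $\SL(9,\F_q)$-orbits in $\bigwedge^3\F_q^9$ is
\[\begin{cases}
2q^4+4q^3+11q^2+28q+104&\text{if } q\equiv2\pmod 3,\\
4q^4+8q^3+23q^2+72q+209+\gcd(9,q-1)&\text{if } q\equiv1\pmod 3.
\end{cases}\]
\end{theorem}

For perfect $k$, Theorem \ref{t:main}(ii) says that every Galois-stable orbit has a rational point. Nine is the last dimension in which this holds.

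\begin{theorem}\label{t:ten}
Let $k$ have characteristic $0$. For $n\le9$, every Galois-stable $\GL(n,\kb)$-orbit in $\bigwedge^3\kb^n$ has a $k$-point. If there is a quaternion division algebra over $k$, then for each $n\geq10$ there is a Galois-stable $\GL(n,\kb)$-orbit without $k$-points, which is also a single $\SL(n,\kb)$-orbit.
\end{theorem}

The negative part rests on an example of Demarche \cite{De}. For $k=\R$, Theorem \ref{t:main} also yields a family of orbits that is missing from the arXiv version of \cite{BGL}; see Remark \ref{r:real}.

Like \cite{VE} and \cite{BGL}, we use the $\Z/3\Z$-grading of the Lie algebra of type $E_8$. Three observations let us pass to a general field.
\begin{itemize}
\item The simple factors of the centralizer of the semisimple part correspond to the multiple roots of $f$, and the degree zero part of its centre is the $3$-torsion of the generalized Jacobian of $y^2=f(z)$. This extends the description of stable orbits in \cite{RS,RT}. For related degenerations over algebraically closed fields see \cite{GS}.
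\item A Kostant section makes this centralizer quasi-split. Rational points then exist for a parity reason, which replaces the computations with second cohomology in \cite{BGL}.
\item The characters of the stabilizer of a nilpotent trivector are all defined over $k$. This leaves so few possible $k$-structures that the real classification decides between them.
\end{itemize}
We take as known the complex classification \cite{VE}, and the component groups and real forms of the stabilizers of nilpotent trivectors in \cite[Table 1]{BGL}. No further machine computation is needed.

Two limitations should be stated. First, we do not treat the characteristics $2,3,5$. Some restriction is necessary: at $q=2$ our formula gives $268$, whereas there are $349$ orbits \cite{HP}. Second, when no root has multiplicity at least $4$, the answer over a general field is the cohomology of a group built from the $3$-torsion of a Jacobian. As in the stable case, we leave it in that form.

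Section \ref{s:tables} contains the classification. Sections \ref{s:coh} and \ref{s:grading} provide the tools, and Section \ref{s:class} contains the proofs of the three theorems.

\subsection{Notation and conventions}
Throughout, $k$ has characteristic $0$ or $p>5$. We write $k_s\subset\kb$ for a separable and an algebraic closure, and $\Gamma=\mathrm{Gal}(k_s/k)$. We put $V=k^9$ and $e_{ijl}=e_i\wedge e_j\wedge e_l$. The group $\mu=\mu_3$ is identified with the scalar matrices of order dividing $3$. The \emph{type} of $f$ is the list of multiplicities of its roots, which are separable over $k$.

For a quadratic \'etale algebra $E$ over a field, let $T$ be the Weil restriction of $\Gm$ from $E$, and $U\subset T$ the norm one torus. Let $\mu'=U[3]$, and let $C$ be the twist of $\Z/3\Z$ by $E$. Thus $T[3]=\mu\times\mu'$. If $f=(z-a)^mg$ with $m$ even and $g(a)\ne0$, we put $E_a=k(a)[y]/(y^2-g(a))$ and write $T_a,U_a,\mu'_a,C_a$ for the corresponding $k(a)$-groups. Products over roots carry the natural Galois action.

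\section{The tables}\label{s:tables}

In each geometric orbit defined over $k$ we shall choose a $k$-point. We denote by $Z$ a Levi factor of its stabilizer in $\SL_9$. The $k$-orbits are in bijection with $\Ho^1(k,Z)$.

\subsection{The nilpotent orbits}
These have $f=z^5$. The labels $1,\dots,101$ are the numbers in \cite[Table 1]{BGL}, and $102$ is the zero orbit. For a label in the third column of Table \ref{tab:nil}, the $k$-orbits are in bijection with $\Ho^1(k,A)$. For a label in the fourth column they are in bijection with $k^*/k^{*3}\times\Ho^1(k,A)$. Here $N_r$ is the normalizer of $\GL_r$ in $\Sp_{2r}$, and $N'$ is the normalizer of the diagonal torus in $\SL_3$. All forms are nondegenerate, and all objects are taken up to isomorphism.

{\small
\begin{longtable}{|p{2.3cm}|p{5.2cm}|p{3.5cm}|p{3.3cm}|}
\caption{Nilpotent orbits}\label{tab:nil}\\ \hline
$A$&$\Ho^1(k,A)$&labels for $A$&labels for $\mu\times A$\\ \hline
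$1$&one point&the $40$ labels not listed elsewhere&1, 2, 3, 16, 20, 22, 32, 38, 41, 42, 45, 51, 54, 76, 80, 81, 83, 89, 98\\ \hline
$\mu_3$&$k^*/k^{*3}$&&10, 18, 72\\ \hline
$\mu_6$&$k^*/k^{*6}$&&35\\ \hline
$\mu_9$&$k^*/k^{*9}$&14&\\ \hline
$S_2$&quadratic \'etale algebras&19, 27, 29, 33, 40, 47, 48, 62, 71, 86, 94, 96&4, 5, 7, 8, 39, 43\\ \hline
$S_3$&cubic \'etale algebras&36, 78&9, 17, 75\\ \hline
$S_5$&quintic \'etale algebras&&31\\ \hline
$\mathrm O_2$&binary quadratic forms&&15, 24\\ \hline
$N_1$&$(E,\pm h)$, $h$ hermitian of rank $1$&64&23, 26\\ \hline
$N_2$&$(E,\pm h)$, $h$ hermitian of rank $2$&&60\\ \hline
$N'$&a cubic \'etale algebra $F$ with a class in $k^*/N(F^*)$&70&65\\ \hline
$\PGL_2$&quaternion algebras&61, 93&56\\ \hline
$\frac{\GL_2\times\mathrm{GO}_2}{\Gm}$&$(E,Q)$, $Q$ a quaternion algebra split by $E$&67&\\ \hline
$G_2$&octonion algebras&&90\\ \hline
$\mathrm{Aut}(\SL_3)$&central simple algebras of degree $3$ with unitary involution&&57\\ \hline
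\end{longtable}}

\subsection{The orbits of type $(4,1)$}
Let $a$ be the quadruple root, $E=E_a$ and $F=k\times E$. Write $R_F$ for Weil restriction from $F$. The group $C$ acts on such a restriction by permuting its three geometric factors, and it acts on $T$, viewed as the norm one torus of $F$. Unitary groups refer to hermitian forms over $E$.

The second column of Table \ref{tab:e6} lists the summands $e_{ijl}$ of a complex nilpotent part, as in \cite[Table 11]{BGL}. The last column is $|\Ho^1(\F_q,Z)|$, where
\[\nu=\gcd(3,q-1),\qquad j=|\mu'(\F_q)|,\qquad j^\vee=|C(\F_q)|.\]
The entry $*$ equals $3$ if $\nu=1$. If $\nu=3$, it equals $17$ for split $E$ and $9$ otherwise.

{\small
\begin{longtable}{|r|l|l|l|}
\caption{Orbits of type $(4,1)$}\label{tab:e6}\\ \hline
label&nilpotent part&$Z$&over $\F_q$\\ \hline
1&159 168 249 258 267 347&$\mu\times\mu'$&$\nu j$\\
2&159 168 249 257 258 347&$\mu\times\mu'$&$\nu j$\\
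3&149 158 167 248 259 347&$\mu\times\mu'\times S_2$&$2\nu j$\\
4&149 158 248 257 367&$\mu\times U$&$\nu$\\
5&149 167 168 257 348&$\mu\times U$&$\nu$\\
6&149 158 248 267 357&$\mu'\times\Gm$&$j$\\
7&149 158 167 248 357&$\mu\times U$&$\nu$\\
8&149 167 258 347&$T\rtimes C$&$j^\vee$\\
9&147 158 258 269&$\mu\times(\ker(U^3\to U)\rtimes S_3)$&$3\nu$\\
10&149 158 167 248 257 347&$R_F\mu\rtimes C$&$*$\\
11&149 167 248 357&$T$&$1$\\
12&149 167 247 258&$\Gm\times U$&$1$\\
13&149 158 167 248 257&$\mu\times\mu'\times\Gm$&$\nu j$\\
14&149 157 168 247 348&$\mu\times\mu'\times\SL_2$&$\nu j$\\
15&158 169 247&$\mathrm{GU}_2$&$1$\\
16&149 158 167 247&$\mu\times T$&$\nu$\\
17&148 157 249 267&$\mu'\times\GL_2$&$j$\\
18&147 158 248 259&$\mu\times\mathrm U_2$&$\nu$\\
19&149 157 248&$T\times U$&$1$\\
20&147 258&$T^2\rtimes(S_2\times C)$&$2j^\vee$\\
21&148 157 247&$R_F\Gm\rtimes C$&$j^\vee$\\
22&147 158 169&$\mu\times\SL_2\times\mathrm{SU}_3$&$\nu$\\
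23&147 158&$\SL_2\rtimes\mathrm{GU}_2$&$1$\\
24&147&$\{g\in R_F\GL_2: N(\det g)=1\}\rtimes C$&$j^\vee$\\
25&zero&$R_F\SL_3\rtimes C$&$j^\vee$\\ \hline
\end{longtable}}

\subsection{The remaining orbits}\label{s:rest}
Suppose that all multiplicities are at most $3$. Let $J$ be the $3$-torsion of the generalized Jacobian of $y^2=f(z)$. Its Weil pairing $\sn{\ ,\ }$ has radical $\prod\mu'_a$, the product being over the double roots. Let $\Theta$ be $\mu\times J$ with the multiplication
\[(\zeta,P)(\zeta',P')=(\zeta\zeta'\sn{P,P'}^{1/2},\,P+P').\]
To each multiple root $a$ we attach a $k(a)$-group $Y_a$, as follows.
\[\begin{array}{|l|ccc|}\hline
\text{label of a double root}&1&2&3\\ \hline
Y_a&\mu\times\mu'_a&\mu\times U_a&T_a\\ \hline\end{array}\]
\[\begin{array}{|l|cccccc|}\hline
\text{label of a triple root}&1&2&3&4&5&6\\
\text{cubic form}&y^2z-x^3&y(x^2-yz)&xy(x+y)&x^2y&x^3&0\\ \hline
Y_a&\mu&\mu&\mu\times S_3&\Gm&\mu\times\SL_2&\SL_3\\ \hline\end{array}\]
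Put $Y_a^\flat=\mu\times\mu'_a$ for a double root and $Y_a^\flat=\mu$ for a triple root. This group is central in both $Y_a$ and $\Theta$. There is an exact sequence
\begin{equation}\label{e:Z}
1\longrightarrow\Big(\Theta\times\prod_aY_a\Big)\Big/\prod_aY_a^\flat\longrightarrow Z\longrightarrow\prod_{a\text{ double},\ d(a)=3}C_a\longrightarrow1.
\end{equation}
So $Z$ is a central product unless a double root has label $3$. For that case see also Lemma \ref{l:three}.

\section{Galois cohomology}\label{s:coh}

Let $x$ be a $k$-trivector with smooth stabilizer. Since $\Ho^1(k,\SL_9)=1$, the $k$-orbits in the geometric orbit of $x$ correspond to the first cohomology of the stabilizer \cite[I.5.4]{Se}. We need the following facts to compute it. Character groups $X^*$ are taken over $k_s$.

\begin{lemma}\label{l:char}
Let a split connected reductive $k$-group $H$ act linearly with an open orbit $O$. Let $Z$ be the stabilizer of a $k$-point of $O$, and assume that it is smooth. Then $\Gamma$ acts trivially on $X^*(Z)$.
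\end{lemma}
\begin{proof}
We have $\mathrm{Pic}(O)=0$, because $O$ is open in an affine space. So the line bundle on $H/Z$ given by $\chi\in X^*(Z)$ is trivial. Hence there is an invertible function $\phi$ on $H$ with $\phi(1)=1$ and $\phi(hz)=\phi(h)\chi(z)$. By Rosenlicht's lemma $\phi$ is a character. Thus $X^*(Z)$ is a quotient of $X^*(H)$.
\end{proof}

\begin{lemma}\label{l:remove}
Let $N=\prod\SL(V_i)$ be a normal $k$-subgroup of $Z$. Suppose that its representation $\bigoplus V_i$ extends to a $k$-representation of $Z$. Then $\Ho^1(k,Z)\to\Ho^1(k,Z/N)$ is bijective.
\end{lemma}
\begin{proof}
Let $P$ be the group of linear maps of $\bigoplus V_i$ that permute the summands. Then $Z=P\times_{P/N}Z/N$. The matrices $\mathrm{diag}(t,1,\dots,1)$ and the permutations give a section of $P\to P/N$. So $Z\to Z/N$ has a section, which proves surjectivity. A twist of $N$ by a cocycle in $Z$ is a product of Weil restrictions of groups $\SL_n$. It has trivial $\Ho^1$, which proves injectivity.
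\end{proof}

\begin{lemma}\label{l:inv}
Let $Z$ be an extension of $S_2$ by a split torus $S$.
\begin{enumerate}
\item[(a)] If $S=\Gm$ is inverted, then $Z$ is $\mathrm O_2$ or $N_1$, according as the elements outside $S$ have square $1$ or $-1$.
\item[(b)] If $S=S'\times S''$ equivariantly, where $S'=\Gm^2$ with the factors interchanged, then $\Ho^1(k,Z)\to\Ho^1(k,Z/S')$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hilbert's Theorem 90 there is $g\in Z(k)\setminus S(k)$. The element $g^2\in S(k)$ is fixed by $S_2$, which gives (a). In (b) the $S'$-component of $g^2$ is a norm, so we may make it trivial. Then $Z\to Z/S'$ splits, and all twists of $S'$ are quasi-trivial tori.
\end{proof}

A split connected reductive group whose derived group is a product of groups $\SL_n$ and $\Sp_{2n}$ has trivial $\Ho^1$ over every field. We call such a group \emph{special}. Conversely, for a split connected reductive $\R$-group $H$, the set $\Ho^1(\R,H)$ maps onto the $2$-torsion subgroup of $\pi_1(H)$ \cite[\S5]{Bo}. So if it is trivial, then $\pi_1(H)$ has no $2$-torsion.

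\section{The grading of $E_8$ over a general field}\label{s:grading}

\subsection{Semisimple elements}\label{s:ss}
Let $R=\Z[1/30]$, and let $G$ be the split $R$-group of type $E_8$. Its Lie algebra has a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_0=\mathfrak{sl}_9$ and $\g_1=\bigwedge^3V$. For the corresponding automorphism $\theta$ of order $3$ we have $G^\theta=\SL_9/\mu$. The following facts hold over $\kb$. See \cite{Vi,VE} for characteristic $0$, \cite{Le,RLYG} for $p>5$, and also \cite{Ree} and \cite[\S2]{RS}.

Every $x\in\g_1$ has a Jordan decomposition $x=s+n$ in $\g_1$. Each fibre of the quotient map $\g_1\to B$ contains exactly one semisimple orbit. Stabilizers are smooth, because they come from fixed points of $\theta$ on smooth centralizers in $G$. The elements
\begin{align*}
p_1&=e_{123}+e_{456}+e_{789},&p_2&=e_{147}+e_{258}+e_{369},\\
p_3&=e_{159}+e_{267}+e_{348},&p_4&=e_{168}+e_{249}+e_{357}
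\end{align*}
span a Cartan subspace $\fc$, and $B=\fc/W$. Here $W$ is the reflection group $G_{32}$, of order $2^7\cdot3^5\cdot5$ and with degrees $12,18,24,30$.

The centralizer of $\fc$ in $G$ is a maximal torus on which $1-\theta$ is surjective. Its group $M$ of fixed points is a symplectic space $\F_3^4$, whose preimage in $\SL_9$ is a Heisenberg group acting irreducibly on $V$. The group $W$ maps onto $\Sp(M)$. Each reflection comes from a subgroup of type $A_2$, and acts on $M$ as a transvection along the centre of that subgroup.

For $s\in\fc$, the centralizer $L$ of $s$ in $G$ is a Levi subgroup. Its centre $Z(L)$ is a torus, and $Z(L)^\theta=M^{W_s}$ has order $3^{\dim\fc^{W_s}}$. Since $1-\theta$ is surjective on $Z(L)$, we have an exact sequence
\begin{equation}\label{e:L}
1\to Z(L)^\theta\to L^\theta\to\prod_a(L_a^{\rm ad})^\theta\to1,
\end{equation}
where the $L_a$ are the simple factors of $L$. They correspond to the irreducible factors of $W_s$, each of which has a single class of mirrors. Let $\fl_a$ be the Lie algebra of $L_a$, and let $H_a$ be the identity component of the preimage of $L_a^\theta$ in $\SL_9$. It contains $\mu$. The possibilities are the following.
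\[\begin{array}{|c|c|c|c|c|}\hline
L_a&H_a&\fl_{a,1}&\pi_0((L_a^{\rm ad})^\theta)&\text{nilpotent orbits}\\ \hline
A_2&\{u_1u_2u_3=1\}&\text{three lines, of weights }u_i^3&\Z/3\Z&3\\
D_4&\SL_3&\text{ternary cubic forms}&1&6\\
E_6&\SL_3^3&k^3\otimes k^3\otimes k^3&\Z/3\Z&25\\
E_8&\SL_9&\bigwedge^3V&1&102\\ \hline\end{array}\]
The groups $\Z/3\Z$ permute the three lines or tensor factors cyclically. The last column counts orbits of $(L_a^{\rm ad})^\theta$ in characteristic $0$ \cite{VE}. For $A_2$, the labels $1,2,3$ mean that two, one or none of the three coordinates are nonzero.

\subsection{Nilpotent elements}
In this subsection we drop the index $a$. Associated cocharacters take the place of $\mathfrak{sl}_2$-triples; see \cite[\S5]{Ja}. For a cocharacter $\lambda$ of $H$, let $H(\lambda)$ be its centralizer and $\fl_i(r)$ its weight spaces. Let $O_\lambda$ be the set of $v\in\fl_1(2)$ with which $\lambda$ is associated.

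The cocharacters of $L$ associated with a nilpotent $n\in\fl_1$ form a torsor under a connected unipotent group, on which $\theta$ acts. As $p\neq3$, one of them is fixed by $\theta$, and it is unique up to conjugacy under the stabilizer of $n$ in $H$. We lift it to $H$, allowing a fractional cocharacter if necessary. Taking graded parts in $[\fl(0),n]=\fl(2)$ gives $[\fl_0(0),n]=\fl_1(2)$. So a nonempty $O_\lambda$ is an open $H(\lambda)$-orbit in $\fl_1(2)$. The nilpotent $H$-orbits therefore correspond to the dominant $\lambda$ with $O_\lambda\neq\emptyset$.

If $H$ and $\lambda$ are defined over $k$, a nonempty $O_\lambda$ has a $k$-point. This follows from density for infinite $k$, and from Lang's theorem for finite $k$. The stabilizer of $s+n$ is then $Z\ltimes Q$. Here $Z$ is the part centralizing $\lambda$, and $Q$ is a smooth unipotent group on which $\lambda$ has positive weights. The group $Q$ and its twists by $Z$ are $k$-split \cite[Proposition 2.1.10]{CGP}. So the stabilizer has the same $\Ho^1$ as $Z$.

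The next proposition is a graded form of a theorem of McNinch \cite{Mc}. The use of Seshadri's theorem follows Clarke and Premet \cite{CP}.

\begin{proposition}\label{p:indep}
The set of $\lambda$ with $O_\lambda\ne\emptyset$ is the same in characteristic $0$ and in characteristic $p>5$. For $L$ of type $E_6$ or $E_8$, the corresponding groups $Z$ are the geometric fibres of a smooth subgroup scheme of $\SL_9$ over the Witt vectors of $\bar\F_p$. This scheme has reductive identity component and finite \'etale component group.
\end{proposition}
\begin{proof}
Let $H(\lambda)^\perp$ be the subgroup of $H(\lambda)$ generated by its derived group and the torus orthogonal to $\lambda$. By the Kirwan--Ness criterion, $v\in\fl_1(2)$ is semistable for $H(\lambda)^\perp$ if and only if $\lambda$ is optimal for $v$ in Kempf's sense. Associated cocharacters are optimal \cite{Pr}, so the points of $O_\lambda$ are semistable.

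Conversely, let $\lambda$ be optimal for $v$, and let $\lambda'$ be a cocharacter of $H$ associated with $v$. Both give $v$ weight $2$, so $\lambda'=u\lambda u^{-1}$ with $u$ in the unipotent radical of the optimal parabolic subgroup. Then $u^{-1}v$ has $\lambda$-weight $2$ and is congruent to $v$ modulo higher weights. Hence $u^{-1}v=v$, and $v\in O_\lambda$.

Suppose that $O_\lambda\neq\emptyset$ in one characteristic. By \cite{Ses} there is a nonconstant homogeneous $H(\lambda)^\perp$-invariant $\phi$ with integer coefficients, which we take to be primitive. In every characteristic considered, $\{\phi\ne0\}$ is a nonempty $H(\lambda)$-stable subset of $O_\lambda$. So it equals $O_\lambda$, which proves the first assertion.

It also shows that $O_\lambda$ is an affine scheme over $R$. Choose a section over the Witt vectors. Its orbit map under the centralizer of $\lambda$ in $\SL_9$, or in $\SL_3^3\rtimes\Z/3\Z$, is smooth and surjective. So its stabilizer is smooth, with affine quotient. By Matsushima's theorem over a base \cite[Theorem 9.4.1]{Al}, the stabilizer is geometrically reductive. For a smooth affine group scheme this means that the identity component is reductive and the component group is finite \cite[Theorem 9.7.6]{Al}.
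\end{proof}

Consequently the root datum of $Z^\circ$, its weights on $V$, and the group $\pi_0(Z)$ with its action on them do not depend on the characteristic. Neither does a sign such as the one in Lemma \ref{l:inv}(a).

\subsection{The quintic}\label{s:quintic}
Put
\begin{multline*}
\gamma_f=e_{267}+e_{258}+e_{348}+e_{169}+e_{357}+e_{249}+e_{178}+e_{456}\\
-c_{12}e_{147}+c_{18}e_{145}+c_{24}e_{134}+c_{30}e_{123}.
\end{multline*}
By \cite[\S2]{RS}, these trivectors meet every fibre of $\g_1\to B$, and $\gamma_f$ is stable if and only if $f$ is separable. The map $f\mapsto\gamma_f$ induces a surjective weighted homogeneous map to $B$. Both spaces have weights $12,18,24,30$, so the map is triangular, and hence an isomorphism. The degrees are the same in all our characteristics, so the invariants $c_i$ are defined over $R$.

The weights of the first eight summands form a simple system of $E_8$. Thus $\gamma_{z^5}$ is regular nilpotent. The cocharacter $(5,3,2,1,0,-1,-2,-3,-4)$ of $\GL_9$ contracts every $\gamma_f$ to it, so every $\gamma_f$ is regular.

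The Jordan decomposition of a $k$-trivector is defined over $k$, even for imperfect $k$. Indeed, its image in $B$ lifts to $\fc(k_s)$ because $p\nmid|W|$, and every $O_\lambda$ has a $k_s$-point. So its geometric orbit contains a point whose Jordan decomposition is defined over $k_s$. By smoothness of stabilizers the two points are conjugate over $k_s$. Uniqueness of the decomposition gives descent to $k$.

For separable $f$, part (b) below is due to \cite{RS,RT}. The equality of the discriminants of $G_{32}$ and $S_5$ goes back to \cite{OS}.

\begin{proposition}\label{p:curve}
After multiplying the roots of all quintics by one fixed element of $R^*$, the following holds for every $x\in\g_1(k)$, with quintic $f$.
\begin{enumerate}
\item[(a)] The multiple roots $a$ of $f$ correspond $\Gamma$-equivariantly to the simple factors $L_a$. Multiplicities $2,3,4,5$ correspond to the types $A_2,D_4,E_6,E_8$.
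\item[(b)] $Z(L)^\theta$ is isomorphic to the $3$-torsion $J$ of the generalized Jacobian of $y^2=f(z)$.
\item[(c)] If $a$ has even multiplicity, then the centre of $L_a$ is $\mu'_a\subset J$, and the Galois action on the Dynkin diagram of $L_a$ is given by $E_a$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The space $B$ is a quotient by a reflection group of order prime to $p$ in two ways: by $W$ and by $S_5$. The discriminant $\Delta$ is the same for both. In either description, the branches of $\Delta$ at a point correspond to the irreducible factors of the stabilizer. The vector fields tangent to $\Delta$ are the invariant vector fields upstairs, so their values at the point span a space of the same dimension as the fixed space of the stabilizer. For both groups there are seven classes of stabilizers, and the pairs (dimension, number of branches) are
\[(4,0),\ (3,1),\ (2,2),\ (2,1),\ (1,2),\ (1,1),\ (0,1).\]
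This matches the classes. We match roots with factors through the branches; in type $(3,2)$ the smooth branch belongs to the double root and to $A_2$.

(b) On $B\setminus\Delta$ over $R$, both sides are local systems of symplectic spaces $\F_3^4$. In both, the geometric monodromy is absolutely irreducible, and the four standard generators of the braid group act as conjugate transvections. Their directions form a basis $v_1,\dots,v_4$. By the braid relations, $\sn{v_i,v_l}\ne0$ exactly when $|i-l|=1$. After changing signs this determines the matrices. So the two systems are geometrically isomorphic, and they differ by a quadratic character unramified outside $30$. Rescaling the roots twists the curves and removes this character.

The stalk of the direct image of this local system at a point of $B$ is $M^{W_s}=Z(L)^\theta$. The groups $J$ form a separated \'etale scheme over $B$, so they embed in these stalks. If $f$ has $r$ distinct roots, both groups have order $3^{r-1}$.

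(c) At a double root, the monodromy about the branch is a transvection along the toric part $\mu'_a$, by the Picard--Lefschetz formula. It is also a transvection along the centre of $L_a$. At a quadruple root both groups are all of $J$. Finally, the centre of a simply connected group of type $A_2$ or $E_6$ is $\mu$ twisted by the Galois action on the diagram.
\end{proof}

We use this normalization from now on, and write $\gamma_f$ for the member of the family above whose quintic is $f$.

\section{Classification of the orbits of $\SL(9,k)$ on $\bigwedge^3k^9$}\label{s:class}

\subsection{Geometric orbits and rational points}
We prove parts (i) and (ii) of Theorem \ref{t:main}.

By \eqref{e:L}, a geometric orbit is given by $f$ together with a nilpotent $(L_a^{\rm ad})^\theta$-orbit in each $\fl_{a,1}$. Each such orbit is stable under all graded automorphisms of $\fl_a$. This is clear for $A_2$, $D_4$ and $E_8$. For $E_6$ we must consider the interchange of two tensor factors. The labels $2,3,5$ are the only ones in the $E_6$-orbits $E_6(a_1)$, $E_6(a_3)$, $D_5(a_1)$, respectively, so they are preserved. Every other tensor in Table \ref{tab:e6} is symmetric in two of its factors, up to renumbering the bases.

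Hence the labels do not depend on an identification of $\fl_a$ with its split model. In that model the orbits are defined over the prime field. Together with Propositions \ref{p:indep} and \ref{p:curve}(a), this proves (i) and the necessity in (ii).

Now let $(f,d)$ be defined over $k$, and write $\gamma_f=s+n_0$. The element $n_0$ is regular nilpotent in the centralizer of $s$. It lies in a unique Borel subalgebra, which is therefore $\theta$-stable and defined over $k$. For each multiple root $a$ we obtain a Borel subgroup of $H_a$ over $k(a)$, and we choose a maximal torus in it.

Consider the dominant cocharacters $\lambda$ of this torus for which $O_\lambda$ is a nonempty subset of the orbit with label $d(a)$. They are permuted transitively by $\pi_0((L_a^{\rm ad})^\theta)$, so there are one or three of them. The Galois group of $k(a)$ also permutes them. If there are three, then $L_a$ has type $A_2$ or $E_6$, and our torus maps onto a maximal torus of the Borel subgroup of $L_a$. The Galois group then acts through diagram automorphisms, that is, through a group of order at most $2$.

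In all cases, therefore, some $\lambda$ is defined over $k(a)$. Choose $n_a\in O_\lambda(k(a))$, compatibly for conjugate roots. Then $s+\sum n_a$ is a $k$-point of the orbit $(f,d)$. This proves (ii).

The next three subsections prove (iii).

\subsection{The nilpotent orbits}
Conjugate a maximal torus $S$ of $Z$ into the diagonal torus. The set $O_\lambda^S$ is an open orbit of the centralizer of $S$ in $H(\lambda)$, acting on a linear space. So it has a $k$-point. With this base point $Z^\circ$ is split. By Lemma \ref{l:char}, every character of $Z$ is defined over $k$.

Put $K=\pi_0(Z)$. For each label, \cite[Table 1]{BGL} gives a representative, the group $K$, the Lie algebra of $Z$, and the real orbits with the corresponding real forms of this Lie algebra. We extract geometric information from that table, and transfer it to $k$ by Proposition \ref{p:indep}. Basis vectors refer to the first representative listed there. We write $t_i$ for the weight of $S$ on $e_i$. These weights are found by solving $\sum t_i=0$ and $t_i+t_l+t_m=0$ for each summand $e_{ilm}$.

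\emph{Case 1: $K$ has odd order.} For the labels $81$ and $89$, each simple factor acts by its standard representation on an eigenspace of $\lambda$. Lemma \ref{l:remove} reduces $Z$ to $K=\mu$.

For the other labels with $K\ne1$, we claim that $Z\cong Z^\circ\times K$. The group $Z^\circ$ has at most two simple factors, each of type $A_1$, $C_n$ or $G_2$, and its centre has rank at most $1$. So $K$ acts trivially on the based root datum, and the centralizer $D$ of $Z^\circ$ in $Z$ maps onto $K$. It is commutative, because $K$ is cyclic or $Z^\circ$ has finite centre of $2$-power order. The cokernel of $X^*(Z)\to X^*(D)$ is a $2$-group. So the preimage in $D$ of the $3$-part of $\pi_0(D)$ is split diagonalizable. It contains a complement to $Z^\circ$, which proves the claim.

Except for the labels $56,61,90,93$, there is just one real orbit, so $\pi_1(Z^\circ)$ has no $2$-torsion. The remaining factors of type $A_2$ or $A_5$ occur for $79,91,95,97,101$. Each acts by its standard representation on a subspace fixed by the other simple factors. So there is no $3$-torsion either, and $Z^\circ$ is special.

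For $56$ and $61$ the real forms force $Z^\circ=\SL_2\times\PGL_2$ and $Z^\circ=\Gm\times\PGL_2$, respectively. For $90$ we have $Z^\circ=\SL_2\times G_2$. For $93$ the trivector is given by the subspace $\bigwedge^2k^2\otimes S^2k^2$ of $\bigwedge^2(k^2\otimes k^2)$. Removing the factor $\SL(\sn{e_8,e_9})$ leaves $(\GL_2\times\GL_2)/\Gm$. Its cohomology consists of pairs of isomorphic quaternion algebras.

\emph{Case 2: the labels $4$, $5$, $7$, $8$, $9$, $17$, $19$, $27$, $31$, $35$, $36$, $39$, $43$, $48$, $75$, $78$, $96$.} Lemma \ref{l:remove} removes the derived group of $Z^\circ$. For $43$ and $48$ we use the lowest eigenspace of $\lambda$. For $75$ and $78$ we use $\sn{e_1,e_3}$, $\sn{e_2,e_4}$, $\sn{e_5,e_9}$. For $96$ we use $\sn{e_2,e_4,e_7}$, $\sn{e_3,e_5,e_6}$, $\sn{e_1,e_8,e_9}$.

What remains is an extension of $K$ by a torus of rank at most $1$. This torus is central, since it is split in all the real forms. When it is nontrivial, $K$ is cyclic or $S_3$ and so has trivial Schur multiplier. The characters of the torus then extend to $Z$, and by Lemma \ref{l:char} the extension is a direct product over $k$. By the same lemma, $K$ is the product of a split diagonalizable group and possibly a form of $S_3$ or $S_5$. Such a form is inner, so it has the same $\Ho^1$ as the constant group.

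\emph{Case 3: the labels $29,33,40,47,62,71,86,94$.} Here $K=S_2$. The real forms show that it acts nontrivially on $X^*(Z^\circ)$, which has rank $2$. We remove the factors $\SL_2$ acting on the planes in the second column below. The last column gives three generators of $X^*(Z^\circ)$ with sum zero.
\[\begin{array}{|l|l|l|}\hline
29,\ 33&&t_1,\ t_2,\ t_3\\
40&&t_1,\ t_4,\ t_5\\
47&&t_1,\ t_3,\ t_6\\
62&\sn{e_2,e_3}&t_1,\ t_4,\ t_6\\
71&\sn{e_1,e_3},\ \sn{e_2,e_4}&t_5,\ t_6,\ t_7\\
86&\sn{e_4,e_5},\ \sn{e_6,e_7}&t_4+t_5,\ t_6+t_7,\ -t_8\\
94&\sn{e_2,e_4},\ \sn{e_3,e_5},\ \sn{e_8,e_9}&t_1,\ t_6,\ t_7\\ \hline\end{array}\]
Since $K$ preserves the weights of $V$, it permutes these generators. So it interchanges two of them, and Lemma \ref{l:inv}(b) gives $A=S_2$.

\emph{Case 4: the labels $15,23,24,26,57,60$.} Here $K=\mu_6$, and the real forms show that $K$ inverts the centre of $Z^\circ$. So the scalars $\mu$ meet $Z^\circ$ trivially, and $Z=\mu\times Z'$ with $\pi_0(Z')=S_2$.

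For the first four labels Lemma \ref{l:inv}(a) applies. Over $\R$, the group $\mathrm O_2$ has three cohomology classes and $N_1$ has two. So $Z'=\mathrm O_2$ for $15,24$, and $Z'=N_1$ for $23,26$. For $57$ the trivector is the Cartan form of $\mathfrak{sl}_3$, and $Z'=\mathrm{Aut}(\SL_3)$.

For $60$, the group $Z'$ acts faithfully on the eigenspace $\sn{e_1,\dots,e_4}$ of $\lambda$. Its identity component is $\GL_2$, acting on a plane and on the dual plane. The normalizer of this group in $\GL_4$ is $P=(\GL_2\times\mathrm{GO}_2)/\Gm$, and $P/\GL_2\cong\Gm\times S_2$. This leaves two possibilities for $Z'$: the normalizer of $\GL_2$ in $\mathrm O_4$ or in $\Sp_4$. They have four and three real classes, respectively. There are three real orbits, so $Z'=N_2$.

\emph{Case 5: the labels $64,65,67,70$.} For $67$, the action on $\sn{e_1,\dots,e_4}$ identifies $Z$ with the group $P$ above.

For $64$, the group $K$ acts on the weights by $(12)(34)(67)(89)$. It interchanges $t_3$ and $t_4$, and it negates $t_1+t_3+t_4$. These three characters form a basis of $X^*(S)$. Lemma \ref{l:inv} reduces $Z$ to $\mathrm O_2$ or $N_1$. There are two real orbits, so we get $N_1$.

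For $70$ the representative is
\[e_{137}-e_{246}-e_{247}-e_{345}+e_{569},\]
and for $65$ one adds $e_{678}$. In both cases $S_3$ permutes the three lines spanned by $e_6$, $e_7$, $e_6+e_7$, and correspondingly the weights $t_3,t_4,t_5$. The action on the eigenspace $\sn{e_3,e_4,e_5}$ has determinant $1$ and maps $Z$ onto $N'$. Together with the action on $e_8$, it gives $Z\cong N'\times\Gm$ for $70$ and $Z\cong N'\times\mu$ for $65$.

These cases cover all labels, which proves Table \ref{tab:nil}.

\subsection{The orbits of type $(4,1)$}
Over $\kb$ the semisimple part is a multiple of $p_1$. Its stabilizer is $\SL_3^3\rtimes\Z/3\Z$, acting on the three blocks of coordinates of $V$.

Let $\tau\in\SL_9$ be minus the interchange of two blocks. It negates $p_1$ and interchanges two tensor factors of $\fl_{a,1}$. Let $E=k(\sqrt\delta)$, and twist $V$ by $\tau$ through $E$. Then $\sqrt\delta\,p_1+n$ becomes a $k$-point for every symmetric tensor $n$, and its group $Z$ is the corresponding twist of the stabilizer of $p_1+n$. By Proposition \ref{p:curve}(c) we have $E_a=E$. An element of $\GL(9,k)$ with determinant $u$ multiplies the roots of the quintic by $u^2$. So we reach all $f$ with $E_a=E$.

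When $Z$ is commutative, its $k$-structure does not depend on the base point. It can then be computed from any element of the coset of $\tau$ that fixes $n$. When $Z$ is not commutative, the tensor in Table \ref{tab:e6} is symmetric as it stands.

It remains to find the geometric groups. Let $D$ be the diagonal stabilizer of $p_1+n$. Then $X^*(D)$ is the quotient of $\bigoplus\Z t_i$ by the three block sums and by the weights of the summands of $n$. Two such weights have inner product $-1$ if their triples are disjoint, and $0$ if the triples have one index in common.

Exclude the labels $2,3,5,9$ for the moment. The summands then form a simple system of a Levi subsystem of $E_6$, or of $3A_2$ for the label $10$. No root of $\SL_3^3$ vanishes on both $\lambda$ and $D^\circ$. Indeed, in the Levi case such a root would lie in the subsystem and have height zero, and for the label $10$ the cocharacter $\lambda$ is regular. Hence $D^\circ$ is a maximal torus of $Z$, and its normalizer in $Z$ consists of monomial matrices permuting the summands. So $Z$ is generated by $Z^\circ$, by $D$, and by such permutations.

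Inspection of the tensors shows that permutations outside $Z^\circ D$ occur only as follows. The cyclic permutation of the blocks occurs for $8,10,20,21,24,25$, and the interchange of the two summands occurs for $20$. The group $Z^\circ$ is a torus except for $14,15,17,18,22,23,24,25$, where its root subgroups are visible in the tensor. Solving the relations for $X^*(D)$, with its action of $\tau$, now gives the entries of the table.

For example, take the label $16$. Adding the first three relations gives $3t_1=0$. The remaining free part has basis $t_4,t_7$, and $\tau$ interchanges these. So $Z=\mu\times T$. For the label $19$ the group $X^*(D)$ is free on $t_1,t_4,t_7-t_1$. Here $\tau$ interchanges the first two generators and negates the third, so $Z=T\times U$.

For the labels $2,3,5$, the reductive centralizers of $n$ in the adjoint group of type $E_6$ are $1$, $S_2$ and $\Gm$, respectively \cite[\S13.1]{Ca}. The preimage of $J$ in $\SL_9$ is $\mu\times\mu'$, so \eqref{e:L} gives the rows $2$ and $3$. It also gives $Z=D$ in row $5$. There the torus acts trivially on the third block and with opposite weights on the first two, so it is inverted.

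For the label $9$ the tensor is the pencil $\mathrm{diag}(x,x+y,y)$. Its group is generated by $D=\mu\times\Gm^2$ and the signed permutations of the three diagonal entries. The element $\tau$ inverts the torus and commutes with the permutations.

This proves Table \ref{tab:e6}. For the complex stabilizers in $\SL_3^3$, compare \cite{DGM}.

\subsection{The remaining orbits}
We use the base point $s+\sum n_a$ constructed above. Let $\Theta$ be the preimage of $Z(L)^\theta=J$ in $\SL_9$. Its commutator pairing is the restriction of a monodromy-invariant pairing on $M$. So it is the Weil pairing, up to an inversion of $\mu$.

The matrix $\iota=\mathrm{diag}(-1,-1,1,-1,1,-1,1,-1,1)$ fixes every $\gamma_f$. By irreducibility of the monodromy it acts on the groups $J$ by a constant sign. The sign is not $+1$, for otherwise $\iota$ would centralize the Heisenberg group and be a scalar. So each coset of $\mu$ in $\Theta$ contains exactly one element inverted by $\iota$. These elements identify $\Theta$ over $k$ with the group defined in Section \ref{s:rest}.

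Let $Y_a$ be the part of $Z$ in $H_a$. At a double root, Proposition \ref{p:curve}(c) gives $H_a=T_a$. The Galois group fixes one of the three lines and permutes the other two through $E_a$. The stabilizers of the three nilpotent orbits are therefore $T_a[3]$, $\mu\times U_a$ and $T_a$. At a triple root, $H_a$ is quasi-split and has a rational representation on cubic forms, so it is the split group $\SL_3$. The groups $Y_a$ are then the Levi factors of the stabilizers of the six cubic forms listed.

The groups $H_a$ are connected, so they commute with $\Theta$ and with each other. Moreover $Y_a\cap\Theta=Y_a^\flat$. The cyclic permutation of the three lines preserves the $H_a$-orbit of $n_a$ only when $n_a=0$. So \eqref{e:Z} follows from \eqref{e:L}. This completes the proof of Theorem \ref{t:main}.

\begin{remark}\label{r:real}
Let $k=\R$, and let $f$ have type $(3,2)$ with $E_a=\C$. Give the double root the label $2$ and the triple root the label $4$. Then $Z\cong U\times\Gm$, so there are two real orbits. Row 10 of Table 10 in the arXiv version of \cite{BGL} lists only one. In the notation used there, and for fixed $\lambda$, the other is represented by
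\[p^{5,2}_\lambda+\tfrac12e_{126}+2e_{138}+e_{139}+e_{147}+2e_{157}+2e_{237}.\]
This can be seen from that table itself. The summand $e_{126}$ is the component in the ideal of type $A_2$, and by row 17 it is not conjugate to its negative.
\end{remark}

\subsection{Finite fields}
Let $k=\F_q$ and $\nu=\gcd(3,q-1)$. By Lang's theorem, $\kappa(Z)=|\Ho^1(k,Z)|$ is the number of Frobenius-stable conjugacy classes of $\pi_0(Z)$. Let $J^\vee$ be the Cartier dual of $J$, and put
\[j=|J(k)|,\qquad j^\vee=|J^\vee(k)|,\qquad j_a=|\mu'_a(k(a))|.\]
Quadratic twisting permutes the quintics of each type. So $j$ and $j^\vee$ have the same sum over each type. For rational roots $a$, both $j_a$ and $|C_a(k)|$ have mean value $2$. If $\rho$ is the number of $k$-points in the radical of $J$, then
\begin{equation}\label{e:theta}\kappa(\Theta)=j+(\nu-1)\rho,\end{equation}
because the noncentral classes of $\Theta$ are cosets of $\mu$.

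For a monic cubic $g$, let $X_g$ be the group of smooth points of $y^2=g(z)$.

\begin{lemma}\label{l:three}
Let $f=(z-a)^2g$ have type $(2,1,1,1)$ or $(2,2,1)$, and let $d(a)=3$. If every double root has label $3$, then $\pi_0(Z)=J^\vee$. If a second double root has label $2$, then $\pi_0(Z)=C_a$. If $g$ is separable, or if its double root has label $1$, then
\[\kappa(Z)=|X_g[3](k)|+\#\{P\in X_g(k): z(3P)=a\}.\]
\end{lemma}
\begin{proof}
Here $\mu\subset Z^\circ$. Let $\ell_a\subset M$ be the centre of $L_a$. The group $M$ maps onto $\pi_0(L^\theta)$, with kernel spanned by the $\ell_a$. So the commutator pairing identifies $\pi_0(L^\theta)$ with $J^\vee$. The second assertion follows from \eqref{e:Z}.

Let $g$ be separable. The curve is obtained from $X_g$ by gluing the two points $\pm Q$ above $a$. By duality of $1$-motives \cite[\S10]{Del}, $J^\vee$ is an extension of $C_a$ by $X_g[3]$. Its fibres over the nonzero elements are $\{P:3P=\pm2Q\}$. Replacing $P$ by $\pm Q-P$ gives the formula.

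Now let $g$ have a double root $b$ with label $1$. Then $\pi_0(Z)=\ell_b^\perp/\ell_a$. On the space of pairs $(g,a)$ with $g(a)\neq0$, this is the stalk of the direct image of the local system $J^\vee=M/\ell_a$ from the locus of separable $g$. The scheme $X_g[3]\sqcup\{P:z(3P)=a\}$ is separated and \'etale over that space. It has nine geometric points in this fibre, so it equals the stalk.
\end{proof}

\begin{lemma}\label{l:sum}
The sum of $j$ over all $q^4$ quintics is $2q^4-q^3$.
\end{lemma}
\begin{proof}
We use the classical description of $3$-torsion in genus $2$. Let $0\ne P\in J(k)$. By Riemann--Roch, $P+2\infty$ is represented by a unique effective Cartier divisor $D$. No function has a single pole of order $3$ at $\infty$, so $\infty\notin D$. Hence $3D-6\infty$ is the divisor of $u(z)+\beta y$ for a unique monic cubic $u$ and a unique $\beta\in k$. Taking norms gives $u^2-\beta^2f=v^3$, with $v$ a monic quadratic.

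Suppose that $\beta\neq0$. Then $u+\beta y$ does not lie in the square of the maximal ideal of a singular point, so $D$ avoids these points. This means that $u$ and $v$ are coprime. Conversely, every coprime pair for which $u^2-v^3$ has degree $5$ and leading coefficient $\beta^2$ arises in this way. There are $q^5-q^4$ coprime pairs. Adding constant multiples of $v$ to $u$ shows that the coefficient of $z^5$ in $u^2-v^3$ is equidistributed. Modulo translations of $z$ we obtain $q^2(q-1)^2$ pairs $(f,P)$.

Suppose that $\beta=0$. Then $u=(z-a)^3$, and $D$ is supported at a singular point above $a$. At a node, the local equations with values $(z-a)(1,\omega)$ on the two branches, where $\omega^3=1\neq\omega$, give the nonzero points of $\mu'_a$. At a singularity with one branch, the local contribution to the Jacobian is unipotent and gives no $3$-torsion. At a tacnode, a local equation of $D$ divided by $z-a$ has equal values on the two branches, so again $P=0$. There are $q^2(q-1)$ pairs of a quintic and a rational double root, and $j_a-1$ has mean value $1$.

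The total is $q^4+q^2(q-1)^2+q^2(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
We establish the following table. \emph{All counts and sums in it, and in the discussion of its rows, are divided by $q-1$.}
{\small\[\begin{array}{|l|l|l|l|}\hline
\text{type}&\text{quintics}&\sum j&\text{orbits}\\ \hline
(4,1)&1&2&45+26(\nu-1)\\
(3,2)&1&2&40+18(\nu-1)\\
(3,1,1)&q-1&2q-4&16q-32+6(\nu-1)(q-1)\\
(2,2,1)&q-1&3q-5&14q-27+(\nu-1)(6q-10)\\
(2,1,1,1)&q^2-q+1&3q^2-6q+9&8q^2-15q+22+3(\nu-1)(q^2-q+1)\\
(1,1,1,1,1)&q^3&2q^3-2q^2+2q-3&2q^3-2q^2+2q-3+(\nu-1)q^3\\ \hline\end{array}\]}

Let $g$ run over the separable monic cubics without quadratic term. The count of these is $q$. By twisting, the count of pairs $(g,P)$ with $P\in X_g(k)$ is $q^2+q$. By the usual normal forms, the counts with $P$ of order $2,3,6$ are $q-1$, $q-1$, $q-3$.

\emph{Type $(4,1)$.} Add the last column of Table \ref{tab:e6}. For split and nonsplit $E$ the totals are $43$ and $47$ if $\nu=1$, and $127$ and $67$ if $\nu=3$. Each case occurs for half of the quintics.

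\emph{Types with a triple root $b$.} Here $Z=(Z'\times Y_b)/\mu$, where $Z'$ is the centralizer of $H_b$ in $Z$. The six labels together contribute $6\kappa(Z')+2\kappa(Z'/\mu)$. In type $(3,2)$, summing over the labels of the double root $a$ gives
\[6(\nu j+\nu+|C_a(k)|)+2(j+1+|C_a(k)|),\]
whose mean value is $22+18\nu$. In type $(3,1,1)$ we have $Z'=\Theta$, and we get $8j+6(\nu-1)$. These quintics correspond to pairs of a cubic $g$ and a rational root of $g$, and $J=X_g[3]$. So $\sum j=(q-1)+(q-3)$.

\emph{Type $(2,2,1)$.} After a translation, $f=z(z-a)^2(z-b)^2$ and $E_a=k(a)(\sqrt a)$. Rational pairs $\{a,b\}$ contribute $(4q-9)/2$ to $\sum j$, and conjugate pairs contribute $(2q-1)/2$. Unequal labels require $a$ and $b$ to be rational, and the count of such ordered pairs is $q-2$. By \eqref{e:Z} and Lemma \ref{l:three}, the contributions of the labels are
\[\begin{array}{c|c|c|c|c|c}
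1,1&1,2&2,2&3,3&3,2&3,1\\ \hline
\nu(3q-5)&2\nu(q-2)&\nu(q-1)&3q-5&2(q-2)&2(q-2)+(q-4).\end{array}\]
The term $q-4$ counts the points with $6P\ne0$ on nodal cubics. For these cubics, $|X_g(k)|$ and $|X_g[6](k)|$ have mean values $q$ and $4$.

\emph{Type $(2,1,1,1)$.} These quintics correspond to pairs $(g,a)$ with $g(a)\neq0$. Hence
\[\sum|X_g[3](k)|=(q^2-q+1)+q(q-1)-(q-3)=2q^2-3q+4.\]
The count of pairs $(g,P)$ with $6P\neq0$ is $q^2-3q+5$. By Lemma \ref{l:three}, $\sum j=\sum j^\vee=3q^2-6q+9$. By \eqref{e:Z} and \eqref{e:theta}, the three labels contribute $j+(\nu-1)j_a$, $|X_g[3](k)|+\nu-1$ and $j^\vee$.

\emph{Separable $f$.} Each quintic contributes $j+\nu-1$. The sum of $j$ follows from Lemma \ref{l:sum} and the other rows.

The last column of the table adds up to
\[2q^3+6q^2+17q+45+(\nu-1)(q^3+3q^2+9q+31).\]
By Table \ref{tab:nil}, the number of nilpotent orbits is
\[79+64\nu+5\nu^2+\gcd(9,q-1).\]
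Multiplying the first expression by $q-1$ and adding the second gives the theorem.
\end{proof}

\subsection{Other dimensions}
\begin{proof}[Proof of Theorem \ref{t:ten}]
Nilpotent orbits are stable under scaling. So a $\GL(9,\kb)$-orbit corresponds to a labelled quintic up to scaling of the roots. Unless $f=z^5$, the labelled quintics in such a class form a torsor under a quotient of $\Gm$ by a finite subgroup. If the class is Galois-stable, Hilbert's Theorem 90 provides a member defined over $k$, and Theorem \ref{t:main} applies. For $n<9$, embed $\kb^n$ in $\kb^9$. The support of a $k$-trivector, that is, the smallest subspace whose third exterior power contains it, is defined over $k$. So the result follows for these $n$ too.

Now let $n=10$ and $V'=\sn{e_1,\dots,e_6}$. The group $\PGL(V')$ acts generically freely on the Grassmannian of $4$-dimensional subspaces of $\bigwedge^2V'$. By \cite[Lemmas 5 and 6]{De}, if $k$ has a quaternion division algebra, then every sufficiently small nonempty invariant open $k$-subset contains a Galois-stable orbit without $k$-points.

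Choose $\sn{w_1,\dots,w_4}$ in such an orbit, subject to two open conditions. First, the zeros of the Pfaffian of $\sum a_iw_i$ should span $\kb^4$. Second, no pencil in $\sn{w_1,\dots,w_4}$ should have a common nonzero kernel vector. The second condition excludes a set of dimension at most $5+16+22=43$, whereas the Grassmannian has dimension $44$. Put
\[x=\sum_{i=1}^4w_i\wedge e_{6+i}.\]
Its $\GL_{10}$-orbit is Galois-stable. It is a single $\SL_{10}$-orbit, because $x$ is fixed by $\mathrm{diag}(t,\dots,t,t^{-2},\dots,t^{-2})$, which has determinant $t^{-2}$.

Contract $x$ with a covector whose restriction $b$ to $V'$ is nonzero. By the second condition, the contractions of the $w_i$ with $b$ span a space of dimension at least $3$. So the resulting bivector has rank at least $6$. By the first condition, the covectors giving rank at most $4$ therefore span exactly the annihilator of $V'$. Thus $x$ determines $V'$, and contraction with this annihilator recovers $\sn{w_1,\dots,w_4}$. A $k$-point in the orbit of $x$ would give a $k$-point in the orbit of that subspace, which is impossible. For $n>10$ we use the same $x$ and pass to its support.
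\end{proof}

\end{document}
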